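\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conclusion}{Conclusion}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Multiple Bloch Eigenvalues of the Mathieu--Hill Operator and the Critical Points of the Optical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the multiple Bloch eigenvalues, and hence the spectral singularities, of the Schr\"{o}dinger operator with the potential $ae^{-2ix}+be^{2ix}$ for all nonzero complex $a$ and $b$. They are all double and lie on analytic curves indexed by two integers. As a consequence we determine the shape of every band of the PT-symmetric optical potential $4\cos^{2}x+4iV\sin2x$ for every $V>1/2$, and prove Veliev's conjecture on its critical points.
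\end{abstract}

\section{Introduction and Preliminary Facts}

The subject of this paper is the Mathieu--Hill operator $L=L(a,b)$, defined in $L_{2}(-\infty,\infty)$ by the expression
\begin{equation}\label{op}
-y''(x)+\left(ae^{-2ix}+be^{2ix}\right)y(x),
\end{equation}
where $a$ and $b$ are nonzero complex numbers. For $t\in[0,\pi]$, let $L_{t}$ be the operator in $L_{2}[0,\pi]$ given by \eqref{op} and the conditions $y(\pi)=e^{it}y(0)$, $y'(\pi)=e^{it}y'(0)$. The eigenvalues of the operators $L_{t}$ are called Bloch eigenvalues, and together they form the spectrum $\sigma(L)$ \cite{Ea,RB}. They are, with multiplicities, the roots of
\begin{equation}\label{char}
F(\lambda,q)=2\cos t,\qquad q^{2}=ab,
\end{equation}
where $F$ is the Hill discriminant, that is, the trace of the monodromy matrix. It is an entire function of $\lambda$ and $q^{2}$ alone (see \cite{V13} and \eqref{mod} below). Hence the spectrum is that of the Mathieu potential $2q\cos2x$.

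For nonreal $q$ the Bloch eigenvalues can collide. Mulholland and Goldstein \cite{MG} found numerically in 1929 that the two lowest periodic eigenvalues meet at $q\approx1.4688i$. Blanch and Clemm \cite{BC} computed many more such points for $t=0,\pi$, and Hunter and Guerrieri \cite{HG} studied their pattern (see also \cite{MSW} and the survey \cite{BCZ}). The collisions are responsible for the spectral singularities of $L$ and determine the form of its spectral expansion. The rigorous results about them that we know concern small $q$ or eigenvalues that are large in comparison with $q$. For instance, Veliev \cite{V19} proved that $L$ has no essential spectral singularities if $0<|ab|<16/9$.

The best known special case is the optical potential
\begin{equation}\label{opt}
4\cos^{2}x+4iV\sin2x=2+(1-2V)e^{-2ix}+(1+2V)e^{2ix},
\end{equation}
introduced by Makris, El-Ganainy, Christodoulides and Musslimani \cite{Ma} as a model of a PT-symmetric lattice. We omit the additive constant $2$ and denote the operator by $L(V)$. Its spectrum is real for $0\le V\le V_{1}=1/2$. For $V>1/2$ we have $q=ig$ with $g=\sqrt{4V^{2}-1}$. Midya, Roy and Roychoudhury \cite{MRR} observed a second critical point $V_{2}\approx0.888437$, beyond which the first two bands have no real points. Veliev \cite{V17b} proved this and found the shape of the whole spectrum for $1/2<V<\sqrt5/2$. In \cite{V20} he showed that essential spectral singularities occur for a discrete set of values of $V$, and analysed the high energy part of the spectrum for every $V$. The remaining bands, whose number grows with $V$, are described in Section 5 of \cite{V20} under conjectures. His Conjecture 3 asserts that there are numbers $V_{2}<V_{3}<\cdots$, tending to infinity, such that the periodic eigenvalues leave the real line in consecutive pairs, the $k$-th pair at $V=V_{k+1}$, and never return.

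Here we prove this conjecture and obtain the shape of all bands for all $V>1/2$ (Theorems 2 and 3). We deduce these results from a description, with no restriction on $q$, $\lambda$ or $t$, of the set
\[
\mathbb{M}=\{(q,\lambda)\in\mathbb{C}^{2}:\ q\neq0,\ F(\lambda,q)\in[-2,2],\ F_{\lambda}(\lambda,q)=0\}
\]
of multiple Bloch eigenvalues. Theorem 1 says that no Bloch eigenvalue is more than double, and that $\mathbb{M}$ consists of $2n$ analytic curves issuing from each point $(0,n^{2})$. Along each curve $|q|$ increases strictly, and each curve ends at a periodic or antiperiodic double eigenvalue.

The proofs use an expression for $F$ through the spectral determinant of the modified Mathieu equation. The functional relations behind it are due to Al.~Zamolodchikov \cite{Z} (see also \cite{FG,GGM}). Proposition 1 is an exact form of the Wronskian relation between the two quantum periods of the Mathieu equation (compare \cite{BD}). We include proofs of both. The idea of combining such relations with the location of the zeros of a determinant goes back to the proofs of reality of PT-symmetric spectra in \cite{DDT,Sh}. The main new observation is that two explicit quantities are never real on $\mathbb{M}$. This attaches two integers to every multiple eigenvalue and allows us to follow it back to $q=0$.

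In Section 2 we study the determinant. In Section 3 we describe $\mathbb{M}$ and the spectral singularities, and in Section 4 we treat the optical potential. We need three groups of known facts.

\textbf{(a) On the location of the eigenvalues.} Multiplying $-y''+2q\cos 2x\,y=\lambda y$ by $\overline{y}$ and integrating, we see that every Bloch eigenvalue lies in
\begin{equation}\label{strip}
S_{q}=\{\xi q+\eta:\ -2\le\xi\le2,\ \eta\ge0\}.
\end{equation}
We also have $F=2\cos\pi\sqrt{\lambda}+O(|\lambda|^{-1/2}e^{\pi|\Im\sqrt{\lambda}|})$, uniformly for bounded $q$. Hence for each $\rho>0$ there are arbitrarily large circles $|\lambda|=R_{0}$ on which $F_{\lambda}\neq0$ for all $|q|\le\rho$. The same is true of $F-2\cos t$ for each fixed $t$.

\textbf{(b) On real and small values of $q$.} For real $q\neq0$ all Bloch eigenvalues are simple; for $t=0,\pi$ this is Ince's theorem \cite{Ea}. For $q=0$ the zeros of $F_{\lambda}$ are the points $n^{2}$, $n\ge1$, and they are simple. Thus for small $q$ there is one zero $\lambda_{n}^{\ast}(q)=n^{2}+O(q^{2})$ of $F_{\lambda}$ near $n^{2}$.

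Near $(0,n^{2})$ the function $F-2(-1)^{n}$ is the product of $(\lambda-a_{n}(q))(\lambda-b_{n}(q))$ and an analytic factor which equals $(-1)^{n-1}\pi^{2}/(4n^{2})$ at this point. Here $a_{n},b_{n}$ are the Mathieu characteristic values, and by \cite[(28.6.15)]{DLMF}
\[
a_{n}(q)-b_{n}(q)=\frac{2q^{n}}{(2^{n-1}(n-1)!)^{2}}\left(1+O(q^{2})\right).
\]
Therefore
\begin{equation}\label{small}
F(\lambda_{n}^{\ast}(q),q)=2(-1)^{n}\left(1+C_{n}q^{2n}+O(q^{2n+1})\right),\qquad C_{n}>0.
\end{equation}
Consequently the part of $\mathbb{M}$ near $(0,n^{2})$ consists of $2n$ curves, which we call the \emph{initial arcs} $(n,j)$, $0\le j\le2n-1$. Each of them is parametrized by $\tau=(-1)^{n-1}F/2$, which runs over a right neighborhood of $-1$. On the arc $(n,j)$ we have $F_{\lambda\lambda}\neq0$, and $\arg q\rightarrow(2j+1)\pi/(2n)$ as $\tau\rightarrow-1$.

\textbf{(c) On the spectral singularities.} A point of $\sigma(L)$ is a spectral singularity if the norms of the eigenprojections of the operators $L_{t}$ are unbounded near it. It is an essential spectral singularity (ESS) if these norms are not locally integrable in $t$. Veliev \cite[Theorem 1, Propositions 2 and 4]{V17a} proved the following for every Hill operator. Each spectral singularity is a multiple Bloch eigenvalue. A multiple eigenvalue of $L_{t}$ with $0<t<\pi$ is a spectral singularity but not an ESS. A multiple eigenvalue of $L_{0}$ or $L_{\pi}$ with only one eigenfunction is an ESS.

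For the operator \eqref{op} it is also known that the spectral expansion is a series of ordinary integrals over the separate bands, without grouping, if and only if there is no ESS (see \cite{V19} and Summaries 4 and 5 of \cite{V20}). The facts in (c) are used only for the statements about spectral singularities and expansions in Corollary 1 and Theorem 3(d).

\section{The Determinant of the Modified Equation}

The substitution $e^{z}=-be^{2ix}$ turns the eigenvalue equation for \eqref{op} into
\begin{equation}\label{mod}
u''(z)=\tfrac14\left(\lambda+e^{z}+q^{2}e^{-z}\right)u(z).
\end{equation}
The shift $z\mapsto z+2\pi i$ acts on the solutions with determinant $1$ and trace $F$. So every solution satisfies
\begin{equation}\label{CH}
u(z+2\pi i)+u(z-2\pi i)=Fu(z).
\end{equation}
With $\zeta=e^{z/2}$ and $u=\zeta^{-1/2}v(\zeta)$, equation \eqref{mod} becomes $v''=(1+G)v$, where $G=(\lambda-\frac14)\zeta^{-2}+q^{2}\zeta^{-4}$. By the standard theorem on irregular singular points \cite[Ch.~7, \S2]{Ol}, there is a unique solution $\Psi$ of \eqref{mod} with
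\begin{equation}\label{Psi}
\Psi(z)\sim e^{-z/4}\exp(-e^{z/2}),\qquad \Psi'(z)\sim-\tfrac12e^{z/4}\exp(-e^{z/2})
\end{equation}
as $\Re z\rightarrow+\infty$, $|\Im z|\le2\pi$. From now on $q=e^{\theta}$. We define
\[
Q(\theta,\lambda)=-2\Psi(\theta)\Psi'(\theta),\qquad Q_{+}=Q(\theta,\lambda),\qquad Q_{-}=Q(\theta-i\pi,\lambda).
\]

\begin{lemma}
The function $Q$ is entire and is real for real arguments. As a function of $\lambda$ it has order at most $1/2$, locally uniformly in $\theta$. Moreover,
\begin{equation}\label{main}
F\,Q_{+}Q_{-}=Q_{+}^{2}+Q_{-}^{2}+1.
\end{equation}
\end{lemma}

\begin{proof}
For positive $\zeta$ the function $h=e^{\zeta}\zeta^{1/2}\Psi$ solves the Volterra equation
\[
h(\zeta)=1+\frac12\int_{\zeta}^{\infty}\left(1-e^{2(\zeta-\zeta')}\right)G(\zeta')h(\zeta')\,d\zeta'.
\]
Iteration shows that $\Psi$ is entire in $(z,\lambda,q^{2})$ and real for real arguments. It also gives $|h|+|h'|\le e^{C\zeta_{0}}$ at $\zeta_{0}=2+|\lambda|^{1/2}$, for bounded $q$. The point $2\log\zeta_{0}$ is joined to $\theta$ by a segment of length $O(\log\zeta_{0})$, on which the coefficient of \eqref{mod} is $O(\zeta_{0}^{2})$. By Gronwall's inequality, $\log|Q|\le C\zeta_{0}\log\zeta_{0}$. This gives the order.

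Let $W(u,v)=uv'-u'v$. The functions $u_{j}(z)=\Psi(z+2\pi ij)$ and $v_{k}(z)=\Psi(2\theta+2\pi ik-z)$ solve \eqref{mod}. Applying \eqref{Psi} on the line $\Im z=-\pi$, we find $W(u_{0},u_{1})=-i$, and hence $W(v_{0},v_{1})=i$. Evaluation at $z=\theta+i\pi(k-j)$ gives $W(u_{j},v_{k})=Q(\theta+i\pi(j+k),\lambda)$. The identity
\[
W(u_{0},u_{1})W(v_{0},v_{1})=W(u_{0},v_{0})W(u_{1},v_{1})-W(u_{0},v_{1})W(u_{1},v_{0}),
\]
with $\theta$ replaced by $\theta-i\pi$, now reads $Q(\theta+i\pi,\lambda)Q_{-}=1+Q_{+}^{2}$. By \eqref{CH} we also have $Q(\theta+i\pi,\lambda)+Q_{-}=FQ_{+}$. Eliminating $Q(\theta+i\pi,\lambda)$ we obtain \eqref{main}.
\end{proof}

On the line $z=\theta+r$, $r\in\mathbb{R}$, equation \eqref{mod} is the modified Mathieu equation
\begin{equation}\label{line}
u''=P(r)u,\qquad P(r)=\tfrac14(\lambda+2q\cosh r).
\end{equation}
If $|\Im\theta|<\pi$, then $\Psi(\theta+r)$ is, up to a factor, its only solution that decays at $+\infty$. Using the principal square root, we put
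\begin{equation}\label{Pi}
\Pi(\theta,\lambda)=\int_{0}^{\infty}\left(\sqrt{\lambda+2q\cosh r}-e^{(\theta+r)/2}\right)dr-2e^{\theta/2}.
\end{equation}
Direct integration gives $\Pi(\theta,2q)=0$ and $\Pi(\theta,-2q)=-4e^{\theta/2}$.

\begin{lemma}
$(a)$ Let $\delta>0$ and $|\Im\theta|<\pi$. Suppose that for all $r\ge0$
\begin{equation}\label{hyp}
P(r)\notin(-\infty,0],\qquad|P(r)|\ge\delta(|\lambda|+|q|\cosh r).
\end{equation}
Then $Q=e^{\Pi}(1+O(R^{-1/2}))$ as $R=|q|+|\lambda|\rightarrow\infty$, with a constant depending only on $\delta$.

$(b)$ Let $\theta$ range over a compact subset of the strip $|\Im\theta|<\pi$, and let $\lambda=\mu^{2}\rightarrow\infty$ in a sufficiently narrow sector about the positive axis, $\Re\mu>0$. Then, uniformly,
\begin{equation}\label{large}
Q=\exp\left(\mu(\log4\lambda-\theta-2)+O(\mu^{-1})\right).
\end{equation}
\end{lemma}

\begin{proof}
$(a)$ Since $\Re\sqrt{P}>0$, the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Ol} applies on $[0,\infty)$. It gives a solution
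\[
(4P)^{-1/4}\exp\left(-e^{(\theta+r)/2}+\int_{r}^{\infty}\left(\sqrt{P(r')}-\tfrac12e^{(\theta+r')/2}\right)dr'\right)(1+\epsilon(r))
\]
with $\epsilon(\infty)=0$ and $|\epsilon|,|P^{-1/2}\epsilon'|\le e^{\mathcal{V}}-1$, where
\[
\mathcal{V}=\int_{0}^{\infty}\left|P^{-1/4}(P^{-1/4})''\right|dr\le C_{\delta}\int_{0}^{\infty}\frac{|q|\cosh r\,dr}{(|\lambda|+|q|\cosh r)^{3/2}}=O(R^{-1/2}).
\]
By \eqref{Psi} this solution is $\Psi(\theta+r)$. Since $P'(0)=0$, evaluation of $-2\Psi\Psi'$ at $r=0$ proves $(a)$.

$(b)$ The arguments of $\lambda$ and $q$ lie in a closed subinterval of $(-\pi,\pi)$ of length less than $\pi$, so \eqref{hyp} holds. Replacing $2q\cosh r$ by $qe^{r}$ in \eqref{Pi} changes $\Pi$ by $O(\mu^{-1})$. The resulting expression is elementary and equals
\[
\mu\left(2\log(\mu+\sqrt{\lambda+q})-\theta\right)-2\sqrt{\lambda+q}.
\]
This gives \eqref{large}.
\end{proof}

Next we locate the zeros of $Q$. For $|\Im\theta|<\pi$, let $\Sigma_{\theta}=\{\xi q+\eta:\xi,\eta>0\}$, and let $\mathcal{D}$ be the set of the pairs $(\theta,\lambda)$ such that $\lambda+2q$ lies in the closure of $\Sigma_{\theta}$.

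\begin{lemma}
Let $|\Im\theta|<\pi$. Then $Q(\theta,\cdot)$ has infinitely many zeros, and they have the form $-2q-e_{k}$ with $e_{k}\in\Sigma_{\theta}$. On $\mathcal{D}$ we have $Q\neq0$ and $Q_{\lambda}/Q\in\Sigma_{\overline{\theta}}$.
\end{lemma}

\begin{proof}
If $Q=0$, then $u(r)=\Psi(\theta+r)$ is an even or odd solution of \eqref{line}, and so it decays rapidly at both ends. Multiplying \eqref{line} by $\overline{u}$ we get
\[
(-\lambda-2q)\int_{\mathbb{R}}|u|^{2}dr=4\int_{\mathbb{R}}|u'|^{2}dr+2q\int_{\mathbb{R}}(\cosh r-1)|u|^{2}dr.
\]
Thus $-\lambda-2q\in\Sigma_{\theta}$. By \eqref{large}, $Q(\theta,\cdot)$ is not a polynomial. By Lemma 1 and Hadamard's theorem, it is a constant multiple of an infinite canonical product of genus zero. Hence $Q_{\lambda}/Q=\sum_{k}(\lambda+2q+e_{k})^{-1}$. On $\mathcal{D}$ all terms of this series belong to the convex cone $\Sigma_{\overline{\theta}}$.
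\end{proof}

The set $\mathcal{D}$ is contractible, and $Q>0$ at its real points by \eqref{large}. Let $\ell$ be the continuous branch of $\log Q$ on $\mathcal{D}$ that is real at the real points. Suppose that a point of $\mathcal{D}$ is joined in $\mathcal{D}$ to a real point by a path along which one of our asymptotic formulas for $Q$ holds uniformly. Then we may take the logarithm of that formula to obtain $\ell$, with no additional multiple of $2\pi i$.

For $\alpha=\Im\theta\in(0,\pi)$ and $\lambda\in S_{q}$, both $(\theta,\lambda)$ and $(\theta-i\pi,\lambda)$ belong to $\mathcal{D}$. We put
\[
\ell_{+}=\ell(\theta,\lambda),\qquad\ell_{-}=\ell(\theta-i\pi,\lambda),\qquad p_{\pm}=\partial_{\lambda}\ell_{\pm}.
\]
By Lemma 3, $p_{\pm}\neq0$ and
\begin{equation}\label{args}
-\alpha<\arg p_{+}<0<\arg p_{-}<\pi-\alpha\qquad(\lambda\in S_{q}).
\end{equation}
The reflection $(q,\lambda)\mapsto(-\overline{q},\overline{\lambda})$ replaces $F$ by $\overline{F}$ and $\ell_{\pm}$ by $\overline{\ell_{\mp}}$.

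\begin{lemma}
Let $\lambda=\mu^{2}$, where $\mu$ ranges over a compact subset of $\Re\mu>0$. As $\Re\theta\rightarrow-\infty$ with $|\Im\theta|\le\pi$, we have uniformly
\[
e^{\mu\theta}Q(\theta,\lambda)\rightarrow C(\mu):=\frac{4^{\mu}\mu\,\Gamma(\mu)^{2}}{2\pi}.
\]
\end{lemma}

\begin{proof}
Put $z=r+i\Im\theta$, $f(r)=e^{\mu z/2}\Psi(z)$ and $U(r)=\frac14(e^{z}+q^{2}e^{-z})$. Then $f''-\mu f'=Uf$, so for $r\le0$
\[
f(r)=f(0)-\frac{1-e^{\mu r}}{\mu}f'(0)+\int_{r}^{0}\frac{1-e^{\mu(r-r')}}{\mu}U(r')f(r')\,dr'.
\]
The kernel and its derivative in $r$ are bounded. On $[\Re\theta,0]$ the term $q^{2}e^{-z}$ has $L_{1}$ norm at most $|q|$. Hence on this interval $f$ and $f'$ differ by $O(|q|)$ from the corresponding functions $f_{0}$ and $f_{0}'$ for $q=0$.

For $q=0$ we have $\Psi=\sqrt{2/\pi}\,K_{\mu}(e^{z/2})$, where $K_{\mu}$ is the Macdonald function. Thus $f_{0}\rightarrow\sqrt{2/\pi}\,2^{\mu-1}\Gamma(\mu)$ and $f_{0}'\rightarrow0$ as $r\rightarrow-\infty$. It remains to note that $e^{\mu\theta}Q=f\cdot(\mu f-2f')$ at $r=\Re\theta$.
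\end{proof}

The last property of $Q$ that we need relates its derivatives in the two variables. Let $\{f_{1},f_{2}\}=\partial_{\theta}f_{1}\,\partial_{\lambda}f_{2}-\partial_{\lambda}f_{1}\,\partial_{\theta}f_{2}$.

\begin{proposition}
For $0<\Im\theta<\pi$ we have $\{Q_{+},Q_{-}\}=-\frac{i\pi}{2}Q_{+}Q_{-}$.
\end{proposition}

\begin{proof}
Put $J=\{Q_{+},Q_{-}\}$ and fix $\theta$. Taking the bracket of $Q_{+}$ with \eqref{main} gives $2Q_{-}J=Q_{+}\{Q_{+},FQ_{-}\}$. By \eqref{main}, $Q_{+}$ and $Q_{-}$ have no common zeros. Hence $J/Q_{+}$ is entire in $\lambda$, and similarly so is $J/Q_{-}$. Therefore $J/(Q_{+}Q_{-})$ is entire. Its order is at most $1/2$, since it is a quotient of two entire functions of order at most $1/2$.

In a narrow sector about the positive axis, \eqref{large} and Cauchy's inequalities give
\[
\frac{Q_{\theta}}{Q}=-\mu+O(\mu^{-1}),\qquad\frac{Q_{\lambda}}{Q}=\frac{\log4\lambda-\theta}{2\mu}+O(\mu^{-3}).
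\]
Using this for $\theta$ and for $\theta-i\pi$, we see that $J/(Q_{+}Q_{-})\rightarrow-i\pi/2$ in such a sector. The complementary sector has opening less than $2\pi$, so the function is bounded there by the Phragm\'{e}n--Lindel\"{o}f theorem. Thus it is constant.
\end{proof}

\section{Multiple Eigenvalues and Spectral Singularities}

The set $\mathbb{M}$ is invariant under $q\mapsto-q$ and has no points with real $q$. So it suffices to study $\mathbb{M}^{+}=\mathbb{M}\cap\{\Im q>0\}$. On this set $\lambda\in S_{q}$, and we use the notation
\[
c=\frac{F}{2},\qquad w=\frac{Q_{+}}{Q_{-}},\qquad\omega=Q_{+}Q_{-}(p_{-}-p_{+}).
\]

\begin{lemma}
At every point of $\mathbb{M}^{+}$ the numbers $w$ and $\omega$ are nonreal, and
\begin{equation}\label{crit}
p_{+}=\omega(w^{-1}-c),\qquad p_{-}=-\omega(w-c),\qquad F_{\theta}=\frac{i\pi}{\omega}.
\end{equation}
If $c=\pm1$, then $c\Im\omega>0$.
\end{lemma}

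\begin{proof}
By \eqref{main}, $F=w+w^{-1}+(Q_{+}Q_{-})^{-1}$. Hence
\begin{equation}\label{dF}
dF=2(w-c)\,d\ell_{+}+2(w^{-1}-c)\,d\ell_{-},\qquad(w-c)+(w^{-1}-c)=-\frac{1}{Q_{+}Q_{-}}.
\end{equation}
The condition $F_{\lambda}=0$ means that $(p_{+},p_{-})$ is a multiple of the nonzero vector $(w^{-1}-c,\,c-w)$. By the second equality of \eqref{dF}, the factor is $\omega$, and $\omega\neq0$ by \eqref{args}. Substituting this into \eqref{dF} and using Proposition 1, we get $F_{\theta}=-2\omega^{-1}\{\ell_{+},\ell_{-}\}=i\pi/\omega$.

If $w$ were real, then $p_{-}/p_{+}$ would be real, which contradicts \eqref{args}. If $\omega$ were real, then $\Im p_{-}=-\omega\Im w$ and $\Im p_{+}=-\omega|w|^{-2}\Im w$ would have the same sign, which also contradicts \eqref{args}. Finally, if $c=\pm1$, then \eqref{crit} gives $c/\omega=1/p_{-}-1/p_{+}$. The right-hand side lies in the open lower half-plane.
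\end{proof}

Consider the continuous functions
\[
\phi=\Im(\ell_{-}-\ell_{+}),\qquad\chi=\Im(\ell_{+}+\ell_{-})+\arg(p_{-}-p_{+}),
\]
where the last argument is taken in $(0,\pi)$. They are arguments of $1/w$ and $\omega$ respectively. By Lemma 5, neither of them takes a value in $\pi\mathbb{Z}$ on $\mathbb{M}^{+}$.

\begin{definition}
For $m,l\in\mathbb{Z}$, the class $\mathbb{M}(m,l)$ is the set of points of $\mathbb{M}^{+}$ at which $m\pi<\chi<(m+1)\pi$ and $l\pi<\phi<(l+1)\pi$. The level of such a point is $\tau=(-1)^{m}c$, and its weight is the order of $\lambda$ as a zero of $F_{\lambda}(\cdot,q)$.
\end{definition}

Each class is open and closed in $\mathbb{M}^{+}$. On $\mathbb{M}(m,l)$ the sign of $\Im\omega$ is $(-1)^{m}$. Therefore the last statement of Lemma 5 shows that all levels belong to $(-1,1]$.

\begin{lemma}
$(a)$ The initial arc $(n,j)$, $0\le j\le n-1$, belongs to a class with $m=n-2j-1$ and $l\in\{n-1,n\}$. Different initial arcs belong to different classes.

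$(b)$ Let a sequence of points of one class converge in $\mathbb{C}^{2}$. If the levels tend to a number greater than $-1$, then the limit belongs to the class. If they tend to $-1$, then all but finitely many of the points lie on an initial arc.

$(c)$ Let a point of a class have level $\tau_{0}$ and weight $d$. For all $\tau\in(-1,1]$ close to $\tau_{0}$, the points of level $\tau$ in a fixed small neighborhood of it have total weight $d$. They form continuous branches through the given point, along which
\begin{equation}\label{speed}
\frac{d}{d\tau}\log|q|=\frac{2}{\pi}|\Im\omega|>0.
\end{equation}
\end{lemma}

\begin{proof}
$(a)$ On the initial arc, $\mu=n+O(q^{2})$ and $\alpha\rightarrow(2j+1)\pi/(2n)$. Lemma 4 gives $\ell=-\mu\theta+\log C(\mu)+o(1)$. The branch is the correct one, since we can move $\lambda$ along a segment to $n^{2}$ and then make $\theta$ real without leaving $\mathcal{D}$. Hence
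\[
\Im\ell_{+}=-n\alpha+o(1),\qquad\Im\ell_{-}=n(\pi-\alpha)+o(1).
\]
Moreover, $Q_{-}/Q_{+}\rightarrow e^{i\pi\mu}$ uniformly near $\lambda=n^{2}$, so that $p_{-}-p_{+}\rightarrow i\pi/(2n)$. Thus $\phi\rightarrow n\pi$ and $\chi\rightarrow(n-2j-1)\pi+\pi/2$, which gives $m$ and $l$. Conversely, $n$ is that one of the numbers $l$, $l+1$ which has the parity of $m+1$, and then $m$ determines $j$. Note also that $(-1)^{m}=(-1)^{n-1}$, so the level coincides with the parameter $\tau$ of Section 1(b).

$(b)$ At the limit point $F_{\lambda}=0$ and $F\in[-2,2]$. If $q\neq0$ there, then $q$ is nonreal. The limit then belongs to the class, and its level is greater than $-1$. If $q=0$, then the limit is some $(0,n^{2})$. In this case the points eventually lie on an initial arc, and their levels tend to $-1$.

$(c)$ Since $F_{\theta}\neq0$, the equation $F=2c$ has locally a unique analytic solution $\theta=\Theta(\lambda,c)$. The condition $F_{\lambda}=0$ becomes $\Theta_{\lambda}=0$, and the weight is the order of the zero of $\Theta_{\lambda}(\cdot,c)$. By the Weierstrass preparation theorem there are $d$ nearby zeros $\lambda_{i}(c)$, counted with multiplicities, and they are given by Puiseux series. Along each of them
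\[
\frac{d}{dc}\Theta(\lambda_{i}(c),c)=\Theta_{c}=\frac{2}{F_{\theta}}=-\frac{2i\omega}{\pi}.
\]
For $c\in[-1,1]$ these points belong to the same class, and the real part of the last formula is \eqref{speed}.
\end{proof}

Lemma 6 allows us to follow a multiple eigenvalue in the direction of decreasing $|q|$. The following estimate controls the opposite direction.

\begin{lemma}
For every class there is a number $\rho_{1}$ such that $|\omega|\le1$ at all points of the class with $|q|\ge\rho_{1}$.
\end{lemma}

\begin{proof}
On a class we have $|\Im\ell_{\pm}|\le M$ for some constant $M$. The reflection $(q,\lambda)\mapsto(-\overline{q},\overline{\lambda})$ preserves this inequality and $|\omega|$. So we may assume that $0<\alpha\le\pi/2$. Let $\varepsilon>0$ be a sufficiently small absolute constant.

\emph{Step 1: for large $|q|$ we have $|\lambda+2q|\le2\varepsilon|q|$.} Put $\theta'=\theta-i\pi$ and $q'=-q$, and consider the points
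\[
\lambda^{(1)}=2q'-\varepsilon q',\qquad\lambda^{(2)}=2q'+\varepsilon|q'|
\]
of $S_{q}$. The pairs $(\theta',\lambda^{(i)})$ satisfy \eqref{hyp} with an absolute constant $\delta$. They continue to do so, and stay in $\mathcal{D}$, when $\Im\theta'$ is moved to $0$. Hence $\ell_{-}=\Pi(\theta',\lambda^{(i)})+o(1)$ at these points. On the segments from $2q'$ to $\lambda^{(i)}$ we have
\[
\Pi_{\lambda}(\theta',\lambda)=\frac12\int_{0}^{\infty}\frac{dr}{\sqrt{\lambda+2q'\cosh r}}=\frac{\pi}{4}e^{-\theta'/2}(1+O(\varepsilon)).
\]
Since $\Pi(\theta',2q')=0$, it follows that
\[
\Im\Pi(\theta',\lambda^{(i)})=\frac{\pi\varepsilon}{4}|q|^{1/2}\left(\cos\frac{\alpha}{2}+O(\varepsilon)\right)\ge\frac{\varepsilon}{2}|q|^{1/2}.
\]
Thus $\Im\ell_{-}>M$ at both points if $|q|$ is large. By \eqref{args}, $\Im p_{-}>0$ and $\Im(qp_{-})>0$. So $\Im\ell_{-}(\xi q+\eta)$ increases on $S_{q}$ in both $\xi$ and $\eta$. Therefore $\Im\ell_{-}\le M$ is possible only if $\xi<-2+\varepsilon$ and $\eta<\varepsilon|q|$.

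\emph{Step 2: $Q_{+}$ is exponentially small in the disk $|\lambda+2q|\le3\varepsilon|q|$.} Put $\kappa=5\varepsilon|q|e^{i\alpha/2}$. The angle between $\kappa$ and any $e\in\Sigma_{\theta}$ is at most $\pi/4$. Hence in the disk
\[
|\lambda+2q+e|^{2}\le|\kappa|^{2}+\sqrt2\,|\kappa||e|+|e|^{2}\le|\kappa+e|^{2}.
\]
By the product formula for $Q_{+}$, we get $|Q_{+}|\le|Q(\theta,\kappa-2q)|$ there. At $\lambda=\kappa-2q$ we have $4P=\kappa+2q(\cosh r-1)$, so that $|4P|\ge\max\{|\kappa|,\,2|q|(\cosh r-1)\}$ and \eqref{hyp} holds with $\delta=\delta(\varepsilon)$. Moreover,
\[
|\Pi(\theta,\kappa-2q)-\Pi(\theta,-2q)|\le\int_{0}^{\infty}\frac{|\kappa|\,dr}{|4P|^{1/2}}=O(\sqrt{\varepsilon|q|}),
\]
while $\Re\Pi(\theta,-2q)\le-2\sqrt2\,|q|^{1/2}$. By Lemma 2, $|Q_{+}|\le\exp(-|q|^{1/2})$ in the disk for large $|q|$.

\emph{Step 3.} By Steps 1 and 2 and Cauchy's inequality, $|Q_{+}|\le1/2$ and $|\partial_{\lambda}Q_{+}|\le1/2$ at our point if $|q|$ is large. From \eqref{crit} and \eqref{main} we obtain
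\[
\partial_{\lambda}Q_{+}=\omega(Q_{-}-cQ_{+}),\qquad(Q_{-}-cQ_{+})^{2}=-1-(1-c^{2})Q_{+}^{2}.
\]
Hence $|Q_{-}-cQ_{+}|\ge\sqrt3/2$ and $|\omega|\le1$.
\end{proof}

We can now describe all multiple Bloch eigenvalues.

\begin{theorem}
The set $\mathbb{M}$ is the disjoint union of real analytic curves
\[
\gamma_{n,j}=\{(q_{n,j}(\tau),\Lambda_{n,j}(\tau)):\ -1<\tau\le1\},\qquad n\ge1,\quad0\le j\le2n-1,
\]
with the following properties.

$(a)$ On $\gamma_{n,j}$ we have $F=2(-1)^{n-1}\tau$. As $\tau\rightarrow-1$, we have $q_{n,j}\rightarrow0$, $\Lambda_{n,j}\rightarrow n^{2}$ and $\arg q_{n,j}\rightarrow(2j+1)\pi/(2n)$.

$(b)$ The function $|q_{n,j}(\tau)|$ has a positive derivative on $(-1,1]$.

$(c)$ At every point of $\mathbb{M}$ we have $F_{\lambda\lambda}\neq0$ and $F_{q}\neq0$. Thus for all $ab\neq0$ and $t\in[0,\pi]$, every multiple eigenvalue of $L_{t}$ is double, has one eigenfunction and one associated function, and is a square root branch point with respect to $q$.
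\end{theorem}

\begin{proof}
Fix a class and a number $\rho>0$. Choose $R_{0}$ so that $F_{\lambda}\neq0$ for $|\lambda|=R_{0}$, $|q|\le\rho$. Let $N(\tau)$ be the total weight of the points of the class that have level $\tau$ and satisfy $|q|\le\rho$, $|\lambda|\le R_{0}$. For $d=1,2$ put
\[
E_{d}=\{\tau\in(-1,1]:\ N(\tau)\ge d\}.
\]
By Lemma 6(b) and (c), the function $N$ is finite and upper semicontinuous, so $E_{d}$ is closed in $(-1,1]$. When $\tau$ decreases slightly, every branch through a counted point moves to smaller $|q|$ by \eqref{speed}, and stays in $|\lambda|<R_{0}$. Hence $E_{d}$ contains a left neighborhood of each of its points. It follows that $E_{d}$ is either empty or an interval $(-1,\tau_{d}]$.

For $\tau$ close to $-1$, Lemma 6(b) shows that all counted points lie on initial arcs. By Lemma 6(a) the class contains at most one such arc, and its points have weight $1$. Hence $N(\tau)\le1$ for these $\tau$, and $E_{2}$ is empty. Since $\rho$ and $R_{0}$ can be arbitrarily large, each class has at most one point on each level, and this point has weight $1$. In particular $F_{\lambda\lambda}\neq0$ on $\mathbb{M}^{+}$.

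The same argument applied to $E_{1}$ shows that a nonempty class contains an initial arc, and that its levels fill an interval $I$ with left endpoint $-1$. By Lemma 6(c) with $d=1$, the interval $I$ is open in $(-1,1]$ and the class is an analytic curve parametrized by $\tau\in I$.

By \eqref{speed} and Lemma 7, the derivative of $\log|q|$ is at most $2/\pi$ whenever $|q|\ge\rho_{1}$. Hence $|q|\le\rho_{1}e^{4/\pi}$ on the curve. Then $\lambda$ is bounded too, since it cannot cross the large circles of Section 1(a). By Lemma 6(b), $I$ is closed in $(-1,1]$, and so $I=(-1,1]$.

Thus the nonempty classes are exactly the continuations $\gamma_{n,j}$ of the initial arcs with $j\le n-1$. The remaining curves are obtained by $q\mapsto-q$. Statement $(b)$ is \eqref{speed}, and $F_{q}\neq0$ follows from \eqref{crit}. Finally, $L_{t}$ can have two independent eigenfunctions only if the monodromy matrix $T$ is plus or minus the identity. In that case $F_{\theta}=\operatorname{tr}T_{\theta}=\pm(\det T)_{\theta}=0$, which is impossible.
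\end{proof}

Combining Theorem 1 with the facts in Section 1(c), we obtain the following.

\begin{corollary}
Let $ab=q^{2}\neq0$. The spectral singularities of $L(a,b)$ are exactly the numbers $\Lambda_{n,j}(\tau)$ for which $q_{n,j}(\tau)=q$. Such a singularity is essential if and only if $\tau=1$. The spectral expansion of $L(a,b)$ requires no grouping of bands if and only if $q$ is none of the numbers $q_{n,j}(1)$.
\end{corollary}

\section{The Spectrum for the Optical Potential}

In this section $q=ig$ with $g>0$, so that $\theta-i\pi=\overline{\theta}$. Then $Q_{-}(\lambda)=\overline{Q_{+}(\overline{\lambda})}$, and $F$ is real for real $\lambda$. We first exclude collisions away from the real line.

\begin{proposition}
For $q=ig$ every multiple Bloch eigenvalue is real.
\end{proposition}

\begin{proof}
By symmetry it is enough to exclude $\Im\lambda>0$. The zeros of $Q_{+}$ lie in the open lower half-plane by Lemma 3. Hence $\Im(\partial_{\lambda}Q_{+}/Q_{+})<0$ for $\Im\lambda\ge0$, and the zeros of $\partial_{\lambda}Q_{+}$ lie in the open lower half-plane too. Both functions are transcendental and of order at most $1/2$, so they are infinite products of genus zero. Comparing the factors at $\lambda$ and $\overline{\lambda}$, as in the Hermite--Biehler theorem, we get
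\begin{equation}\label{HB}
|Q_{+}|>|Q_{-}|,\qquad|\partial_{\lambda}Q_{+}|>|\partial_{\lambda}Q_{-}|\qquad(\Im\lambda>0).
\end{equation}
On the other hand, at a multiple eigenvalue \eqref{crit} gives
\[
\frac{\partial_{\lambda}Q_{-}}{\partial_{\lambda}Q_{+}}=-\frac{w-c}{1-cw}.
\]
We have $|w-c|^{2}-|1-cw|^{2}=(1-c^{2})(|w|^{2}-1)$, which is nonnegative by the first inequality of \eqref{HB}. This contradicts the second one.
\end{proof}

At a point of $\mathbb{M}^{+}$ with $q=ig$ and real $\lambda$ we have $\ell_{-}=\overline{\ell_{+}}$ and $p_{-}=\overline{p_{+}}$. Therefore $\chi=\pi/2$ and $m=0$. By Lemma 6(a), the point lies on one of the curves $\gamma_{2k-1,k-1}$, $k\ge1$.

Conversely, the reflection $(q,\lambda)\mapsto(-\overline{q},\overline{\lambda})$ maps $\gamma_{n,j}$ onto $\gamma_{n,n-1-j}$ for $j\le n-1$, and preserves $\tau$. So it fixes every point of $\gamma_{2k-1,k-1}$. Thus on this curve $q$ is imaginary and $\lambda$ is real. Put
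\[
g_{k}=|q_{2k-1,k-1}(1)|.
\]
By Theorem 1 and Proposition 2, for each $g\in(0,g_{k}]$ the curve gives exactly one real double eigenvalue $\Lambda_{k}(g)$, and there are no other multiple Bloch eigenvalues for $q=ig$. We have
\[
F(\Lambda_{k}(g),ig)=2\cos t_{k}(g),
\]
where $t_{k}$ is continuous and strictly decreasing, $t_{k}(0+)=\pi$ and $t_{k}(g_{k})=0$. The real function $F_{\lambda\lambda}$ does not vanish on the curve and is positive near $q=0$. So $\Lambda_{k}(g)$ is a strict local minimum of $F$ on the real line. Finally, Lemma 6(a) gives
\begin{equation}\label{window}
2\pi(k-1)<\phi(\Lambda_{k}(g))<2\pi k.
\end{equation}

\begin{proposition}
$(a)$ For $q=ig$, the set $\sigma(L)\cap\mathbb{R}$ is the disjoint union of compact intervals $I_{k}(g)\ni\Lambda_{k}(g)$, one for each $k$ with $g\le g_{k}$, arranged from left to right. The interval $I_{k}(g)$ reduces to a point if and only if $g=g_{k}$. On it $F$ equals $2$ at the endpoints and is strictly monotone on each side of $\Lambda_{k}(g)$.

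$(b)$ We have $g_{1}<g_{2}<\cdots$ and $g_{k}\rightarrow\infty$.
\end{proposition}

\begin{proof}
By \eqref{strip}, the real part of the spectrum lies in $[0,\infty)$, and $F>2$ for $\lambda<0$. For $\lambda\ge0$, formula \eqref{main} becomes
\begin{equation}\label{real}
F=2\cos\phi+|Q_{+}|^{-2}.
\end{equation}
By \eqref{args} with $\alpha=\pi/2$, both $\phi$ and $|Q_{+}|$ increase strictly on $[0,\infty)$. By \eqref{large}, $\phi=\pi\sqrt{\lambda}+o(1)$ as $\lambda\rightarrow+\infty$.

$(a)$ By \eqref{real}, $F>-2$ on the real line, and $F>2$ wherever $\phi\in2\pi\mathbb{Z}$. Hence every component of $\sigma(L)\cap\mathbb{R}$ is a compact interval or a point, and $F=2$ at its endpoints. It contains a point at which $F$ has a local minimum, and this point is some $\Lambda_{k}(g)$. It cannot contain two critical points of $F$, since every critical point in the spectrum is a strict local minimum. The component is a point exactly when $F(\Lambda_{k}(g),ig)=2$, that is, when $g=g_{k}$. By \eqref{window}, the interval $I_{k}(g)$ is the part of the real spectrum on which $2\pi(k-1)<\phi<2\pi k$. This gives the order of the intervals.

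$(b)$ Take $g=g_{k}$ and choose $\lambda'>\Lambda_{k}(g)$ with $\phi(\lambda')=\phi(\Lambda_{k}(g))+2\pi$. Since $|Q_{+}|$ increases, \eqref{real} gives $F(\lambda',ig)<F(\Lambda_{k}(g),ig)=2$. Thus $I_{k+1}(g_{k})$ exists and is not a point, and so $g_{k}<g_{k+1}$.

If the numbers $g_{k}$ were bounded, then for large $g$ the spectrum would have no real points. This is impossible, because $F=2\cos\pi\sqrt{\lambda}+o(1)$ as $\lambda\rightarrow+\infty$.
\end{proof}

It remains to follow the eigenvalues after they leave the real line.

\begin{theorem}
For $q=ig$ the eigenvalues of $L_{t}$ can be numbered, counting multiplicity, by functions $\lambda_{n}(t,g)$, $n\ge1$, that are continuous on $[0,\pi]\times(0,\infty)$ and have the following properties.

$(a)$ If $g\le g_{k}$ and $t\le t_{k}(g)$, then $\lambda_{2k-1}(t,g)$ and $\lambda_{2k}(t,g)$ belong to $I_{k}(g)$. They coincide if $t=t_{k}(g)$ and are simple otherwise. For all other $(t,g)$ they are simple, nonreal and complex conjugate.

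$(b)$ Let $\Gamma_{n}=\{\lambda_{n}(t,g):0\le t\le\pi\}$ and $\Omega_{k}=\Gamma_{2k-1}\cup\Gamma_{2k}$. The spectrum is the disjoint union of the sets $\Omega_{k}$, which have the following shape.

Case 1: $g<g_{k}$. Then $\Omega_{k}$ consists of the interval $I_{k}(g)$ and a simple analytic arc, symmetric about the real line. The arc meets the real line only at the interior point $\Lambda_{k}(g)$ of $I_{k}(g)$, and crosses it there at a right angle.

Case 2: $g=g_{k}$. Then $\Omega_{k}$ is one such arc, and its only real point is the double periodic eigenvalue $\Lambda_{k}(g_{k})$.

Case 3: $g>g_{k}$. Then $\Gamma_{2k-1}$ and $\Gamma_{2k}$ are two complex conjugate simple analytic arcs without real points.
\end{theorem}

\begin{proof}
$(a)$ Let $h_{k}$ be the function inverse to $t_{k}$, with $h_{k}(\pi)=0$. The conditions $g\le g_{k}$ and $t\le t_{k}(g)$ mean that $g\le h_{k}(t)$. By Proposition 3, equation \eqref{char} then has exactly two roots in $I_{k}(g)$, counting multiplicity, and we denote them by $\lambda_{2k-1}\le\lambda_{2k}$. These are all the real roots.

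Fix $t<\pi$. For $g$ slightly greater than $h_{k}(t)$, the two roots near $\Lambda_{k}(h_{k}(t))$ cannot be real, by \eqref{window} and Proposition 3. So they are conjugate. For $t=\pi$ and small $g$, the same is true of the two roots near $(2k-1)^{2}$, since $F>-2$ on the real line. In both cases let $\lambda_{2k}$ be the root in the upper half-plane and $\lambda_{2k-1}$ its conjugate.

We continue these roots as $g$ increases. While they are nonreal they are simple by Proposition 2, and they stay bounded for bounded $g$ by Section 1(a). Suppose that they first return to the real line at $g=g'$. There they form a multiple root, which must be $\Lambda_{i}(g')$ with $g'=h_{i}(t)$ for some $i$. But for $g$ slightly less than $h_{i}(t)$, both roots near this point are real. This contradiction shows that $\lambda_{2k-1}$ and $\lambda_{2k}$ are defined and nonreal for all $g>h_{k}(t)$. Different pairs never meet, since nonreal roots are simple.

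Now take any nonreal root and continue it as $g$ decreases. It reaches the real line at a multiple root, either for some $g=h_{i}(t)>0$ or for $g=0$. In the second case the limit is some $n^{2}$. Here $n$ cannot be even. Indeed, for even $n$ and small $g$, \eqref{small} shows that $F$ has a real local maximum greater than $2$ near $n^{2}$, so both nearby periodic eigenvalues are real. Hence $n$ is odd and $t=\pi$. In either case the root is one of those constructed above.

For $(t,g)$ near a point $(t_{0},h_{k}(t_{0}))$, the $k$-th pair consists of the two roots close to the double root at that point. Elsewhere its members are continuations of simple roots. This gives the joint continuity.

$(b)$ A point of the spectrum determines $t$ by \eqref{char}. Hence each band is a simple arc, and the sets $\Omega_{k}$ are disjoint by $(a)$. The bands are analytic wherever $F_{\lambda}\neq0$. Near $\Lambda_{k}(g)$ there is an analytic coordinate $v$, real on the real line, in which $F=2\cos t_{k}(g)+v^{2}$. The nonreal part of the spectrum there lies on the imaginary $v$-axis. The three cases now follow from $(a)$.
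\end{proof}

Returning to the parameter $V$ of \eqref{opt}, we put $V_{1}=1/2$ and
\[
V_{k+1}=\tfrac12\sqrt{1+g_{k}^{2}},\qquad k\ge1.
\]
The next theorem follows at once from Theorem 2, Proposition 3 and Corollary 1. Its parts $(a)$ and $(b)$ prove Conjecture 3 of \cite{V20}.

\begin{theorem}
We have $1/2=V_{1}<V_{2}<\cdots$ and $V_{k}\rightarrow\infty$. Let $\lambda_{1},\lambda_{2},\dots$ be the periodic eigenvalues of $L(V)$, numbered as in Theorem 2, and let $k\ge1$.

$(a)$ If $V_{k}<V<V_{k+1}$, then all $\lambda_{n}$ are simple. The first $2k-2$ of them are nonreal and the others are real.

$(b)$ If $V=V_{k+1}$, then $\lambda_{1},\dots,\lambda_{2k-2}$ are simple and nonreal, $\lambda_{2k-1}=\lambda_{2k}$ is a real double eigenvalue, and the others are simple and real.

$(c)$ For every $V>1/2$, all antiperiodic eigenvalues are nonreal, and all nonreal Bloch eigenvalues are simple. The bands $\Gamma_{2k-1}$ and $\Gamma_{2k}$ have real points if and only if $V\le V_{k+1}$.

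$(d)$ The set $\Omega_{k}$ contains exactly one spectral singularity if $1/2<V\le V_{k+1}$, and none if $V>V_{k+1}$. This singularity is essential only for $V=V_{k+1}$.
\end{theorem}

\begin{conclusion}
When $V$ passes $1/2$, the bands of $L(V)$ join in pairs, and each pair forms a cross. As $V$ grows, the quasimomentum of the center of the $k$-th cross decreases from $\pi$ to $0$. At $V=V_{k+1}$ the real arm of this cross disappears and its center is the only ESS of the operator. After that the two bands are separated for all larger $V$. No other collision takes place. In particular, at each critical point exactly two bands have to be grouped in the spectral expansion.

For arbitrary complex $ab$, Theorem 1 lists the collisions in the same way. The curves $\gamma_{n,j}$ are disjoint in $\mathbb{C}^{2}$, but their projections to the $q$-plane need not be. We have not determined whether a single band can contain two double eigenvalues when $ab$ is nonreal.
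\end{conclusion}

\end{document}
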